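\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Fix}{Fix}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\R{\mathbb R}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\B{\mathbf B}
\def\bH{\mathbf H}
\def\Bb{\overline{\mathbf B}}
\def\Wb{\overline{W}}
\def\Wt{\widetilde{W}}
\def\Vr{V^{\rm reg}}
\def\E{\mathcal E}
\def\h{\mathfrak h}
\def\mfa{\mathfrak a}
\def\mfb{\mathfrak b}
\def\mfc{\mathfrak c}
\def\ad{{\rm ad}}

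\begin{document}

\title[Lifting congruence group actions]{Lifting the congruence group actions on double affine Artin groups and Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ion and Sahi proved that double affine Artin groups and Hecke algebras carry outer actions of congruence groups, induced by actions of infinite central extensions. We determine when the central extension can be removed. For every semisimple datum, and every subgroup $K$ of the congruence group that preserves it, we decide whether the outer action of $K$ on the Artin group lifts to an action by automorphisms.

In the classical types the answer depends on the rank modulo $12$. For example, $\SL(2,\Z)$ itself acts in type $D_n^{(1)}$ exactly when $n\not\equiv 6 \pmod{12}$, and it acts in every untwisted exceptional type other than $E_7^{(1)}$. In some types every finite subgroup lifts but the whole group does not.

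For Hecke algebras there is no obstruction: the congruence group always acts, faithfully, once cube roots of the parameters are adjoined. We also show that the outer action on the Artin group remains faithful after profinite completion.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{}
The modular symmetry of double affine Hecke algebras underlies the difference Fourier transform and, through it, a large part of the theory of Macdonald polynomials. Cherednik \cite{CheMac} discovered it for untwisted simply connected data. Ion and Sahi established it for untwisted adjoint data in \cite{ISTri} and in general in \cite{IS}. Their theorem applies to the Hecke algebras and to the double affine Artin groups of which they are quotients. It provides a congruence subgroup $K\leq \SL(2,\Z)$ and an action of the inverse image $\widetilde K$ of $K$ in the braid group on three strands. The infinite cyclic kernel of $\widetilde K\to K$ acts by conjugation with the powers of the full twist, so $K$ itself acts only up to inner automorphisms. Recent generalizations have the same form \cite{Mat}.

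One would like to correct these automorphisms by inner ones so that they satisfy the relations of $K$. This is trivially possible when $K$ is free. The groups of most interest have torsion, however, and the Fourier transform itself lies over an element of order four. In this paper we solve the problem for the Artin groups of all semisimple data and for all subgroups $K$, and we show that the obstructions disappear in the Hecke algebras. We know of no earlier treatment of this question.

\subsection{Main results}
Fix an irreducible reduced affine root system of twist number $r$, with finite Weyl group $W$ of rank $n$. Let $\B^{\ad}$ be its double affine Artin group and $\B^e$ the extended one. The groups attached to semisimple data are intermediate groups
$$\B^{\ad}\leq \B\leq \B^e.$$
Let $\Gamma=\Gamma_1(r)$, so that $\Gamma=\SL(2,\Z)$ if $r=1$. In type $A_{2n}^{(2)}$ we use, as in \cite{IS}, the conjugate of $\Gamma_1(2)$ that fixes $(1,1)$ modulo $2$. Denote by $\Gamma_\B\leq\Gamma$ the image of the full stabilizer of $\B$ in $\widetilde\Gamma$; it is described in Corollary \ref{cor: stabilizer}. The two translation lattices of $\B$ together form a lattice $L$ of rank $2n$, which contains the lattice $L^{\ad}$ of $\B^{\ad}$.

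We say that a subgroup $K\leq\Gamma_\B$ \emph{lifts} if the outer action $K\to\Out(\B)$ of \cite{IS} is induced by a group morphism $K\to \Aut(\B)$.

\begin{thm}\label{main}
A subgroup $K\leq \Gamma_\B$ lifts if and only if none of the following holds.
\begin{enumerate}[label={\alph*)}]
\item $K$ has an element of order $3$, and the type is $B_n^{(1)}$ or $C_n^{(1)}$ with $n\equiv 2\pmod 3$.
\item $K$ has elements of orders $3$ and $4$, and the type is $A_n^{(1)}$ with $n\equiv 4,6\pmod{12}$ or $D_n^{(1)}$ with $n\equiv 6\pmod{12}$.
\item $K$ has an element of order $4$, and the type is $C_n^{(1)}$ with $n\equiv 3\pmod 4$.
\item $K$ has an element of order $4$; the type is $A_n^{(1)}$ or $C_n^{(1)}$ with $n\equiv 1\pmod 4$, or $E_7^{(1)}$, or $A_{2n-1}^{(2)}$ or $D_{n+1}^{(2)}$ with $n$ odd; and either $4\nmid[L:L^{\ad}]$ or $K$ maps onto $\SL(2,\Z/2\Z)$.
\end{enumerate}
The kernel of a lift is contained in $\{\pm I\}$. If $-I\in K$, then a lift that factors through $K/\{\pm I\}$ exists if and only if $-1\in W$, condition a) does not hold, and either $K$ has no element of order $4$ or $-1$ is a square in $W$.
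\end{thm}

Table \ref{table: full} shows the outcome for the full group $\Gamma$. In the types listed in b), every finite subgroup of $\SL(2,\Z)$ lifts, although $\SL(2,\Z)$ does not. In type $G_2^{(1)}$ the outer action factors through $\mathrm{PSL}(2,\Z)$, but only $\SL(2,\Z)$ lifts.

\begin{table}[ht]
\caption{When the full congruence group lifts}\label{table: full}
\begin{tabular}{l|l|l}
Type & $\Gamma$ acts on $\B^{\ad}$ & $\Gamma$ acts on $\B^e$\\ \hline
$A_n^{(1)}$ & $n+1\equiv 0,\pm1,\pm3,\pm4 \pmod{12}$ & same\\
$B_n^{(1)}$ & $n\equiv 0,1\pmod 3$ & same\\
$C_n^{(1)}$ & $n\equiv 0,4\pmod 6$ & same\\
$D_n^{(1)}$ & $n\not\equiv 6\pmod{12}$ & same\\
$E_6^{(1)},E_8^{(1)},F_4^{(1)},G_2^{(1)}$ & yes & yes\\
$E_7^{(1)}$ & no & no\\ \hline
$A_{2n-1}^{(2)},D_{n+1}^{(2)}$ & $n$ even & yes\\
$A_{2n}^{(2)},E_6^{(2)},D_4^{(3)}$ & yes & yes
\end{tabular}
\end{table}

We deduce Theorem \ref{main} from a statement that does not refer to the type. The groups $\Wb=L\rtimes W$ and $\Gamma$ act on $V=L\otimes\R$. Up to a central extension, $\B$ is the orbifold fundamental group of $\Vr/\Wb$, where $\Vr\subset V$ is the complement of an arrangement of affine subspaces of codimension two.

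\begin{thm}\label{criterion}
A subgroup $K\leq\Gamma_\B$ lifts if and only if there is a group morphism $s:K\to\Aff(V)$ such that $s(\gamma)\in\Wb\gamma$ for all $\gamma\in K$, and $s(\gamma)$ fixes a point of $\Vr$ whenever $\gamma$ has finite order.
\end{thm}

Let $\bH$ be the generic Hecke algebra of $\B$ over the field of parameters $\F$ \cite[\S11]{IS}. As in \cite{IS}, automorphisms of $\bH$ are allowed to permute the parameters of the affine generators. For a conjugacy class $S$ of reflections in $W$, let $k_S=t_S^{1/2}$ be the corresponding parameter.

\begin{thm}\label{hecke}
Let $K\leq\Gamma_\B$, and let $\F'$ be obtained from $\F$ by adjoining cube roots of the $k_S$.
\begin{enumerate}[label={\roman*)}]
\item The outer action of $K$ lifts to a faithful action on $\bH\otimes_\F\F'$.
\item The same holds for $\bH$ if $K$ has no element of order $3$, or if $3$ divides $|S|$ for every $S$.
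\item Specialize the parameters to nonzero elements of an algebraically closed field of characteristic other than $2$ and $3$. If $K$ preserves these values, then its outer action on the specialized algebra lifts.
\end{enumerate}
\end{thm}

Together, Theorems \ref{main} and \ref{hecke} give a lift over $\F$ itself outside the untwisted types $A$, $B$, and $C$. We do not know whether the cube roots are needed in the cases that remain.

Our last result strengthens the faithfulness assertion of \cite{IS}. It is the congruence subgroup property for the outer action.

\begin{thm}\label{csp}
Let $N\leq \Gamma_\B$ be a subgroup of finite index that contains the kernel of $\Gamma_\B\to\Out(\B)$. There is a characteristic subgroup $\B'\leq\B$ of finite index such that $N$ contains the kernel of $\Gamma_\B\to\Out(\B/\B')$.
\end{thm}

Consequently, the profinite completion of the image of $\Gamma_\B$ in $\Out(\B)$ acts faithfully, by outer automorphisms, on the profinite completion of $\B$.

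\subsection{Structure of the proofs}
An affine map of finite order that fixes a point of $\Vr$ lifts to a transformation of the same order of the universal cover of $\Vr$. This is the double affine counterpart of the relation between Springer's regular elements \cite{Spr} and the roots of the full twist in a finite Artin group \cite{BM,Bes}. Combined with the structure of the subgroups of $\SL(2,\Z)$, it gives one implication of Theorem \ref{criterion}.

For the other implication we must produce a fixed point from an abstract automorphism of finite order. Winding numbers show that no power of the associated affine map is a rotation around a wall. For finite reflection groups this obstruction appears in the work of Beck and Marin \cite{BeM}, and in general it is much weaker than regularity. We show that it implies regularity for the maps that occur here. No asphericity result is used.

In the classical types the classification then becomes a count of symmetric configurations of points on an elliptic curve. Similar counts give the congruence conditions in section problems for configurations on the sphere \cite{GG,CS}. Theorem \ref{hecke} is more elementary: we twist the action of \cite{IS} by a root of the full twist, which exists in the finite Hecke algebra even when it does not exist in the finite Artin group. Theorem \ref{csp} is a reduction to Asada's theorem \cite{Asa} on the free group of rank two.

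\subsection{Structure of the paper}
We recall the topological description of the groups and of the outer action in \S\ref{sec: model}. Theorem \ref{criterion} is proved in \S\ref{sec: finite}. The proof of Theorem \ref{main} occupies \S\ref{sec: adjoint}, for adjoint data, and \S\ref{sec: extended}, for the other data. Theorems \ref{csp} and \ref{hecke} are proved in \S\ref{sec: quotients} and \S\ref{sec: hecke}.

\section{Notation and conventions}

\subsection{}
We write $\Ad(b)$ for the map $x\mapsto bxb^{-1}$. The generator $\mfc$ of the center of the braid group on three strands maps to $-I\in\SL(2,\Z)$, and $\mfc^2$ generates the kernel of the projection to $\SL(2,\Z)$. Affine root systems are labelled as in \cite{IS}. In particular $C_1^{(1)}=A_1^{(1)}$, we have $n\geq3$ for $B_n^{(1)}$, and $n\geq 4$ for $D_n^{(1)}$. Section numbers in \cite{IS} refer to the version of October 2017.

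\subsection{}\label{sec: kurosh}
Since $\mathrm{PSL}(2,\Z)\cong\Z/2\Z*\Z/3\Z$, the Kurosh theorem describes every subgroup $K\leq\SL(2,\Z)$. If $-I\notin K$, then $K$ is a free product of infinite cyclic groups and groups of order $3$. If $-I\in K$, then $K$ is generated by $\epsilon=-I$ and elements $\gamma_j$ of orders $m_j\in\{4,6,\infty\}$, with defining relations
\begin{equation}\label{eq: presentation}
\epsilon^2=1,\qquad \epsilon\gamma_j=\gamma_j\epsilon,\qquad \gamma_j^{m_j/2}=\epsilon\quad\text{if } m_j<\infty.
\end{equation}

\subsection{}\label{sec: orbits}
Let $E=\R^2/\Z^2$, let $E[2]$ be its $2$-torsion subgroup, and let $\Sigma=E/\{\pm1\}$. We regard $E[2]$ also as a subset of the sphere $\Sigma$. The subsets of $E[2]$ with sum zero are
\begin{equation}\label{eq: subsets}
\emptyset,\qquad\{0\},\qquad E[2]\setminus\{0\},\qquad E[2].
\end{equation}
They are stable under $\SL(2,\Z)$ and are determined by their cardinalities.

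When an element $\gamma$ of order $m\in\{3,4,6\}$ is under discussion, we identify $\R^2$ with $\C$ so that $\gamma$ is multiplication by a primitive $m$th root of unity $\zeta$ and $\Z^2=\Z[\zeta]$. For $\gamma=\pm I$ we use any complex structure.

If $m=4$, then $\langle\gamma\rangle$ acts freely on $E\setminus E[2]$, and the only nonzero point of $E$ fixed by $\gamma$ is $\frac{1+i}2$. If $m=6$, put $\omega=\zeta^2$ and $p=2/(1-\omega)$. Then $\{\pm p\}$ is the only orbit of $\langle\gamma\rangle$ in $E\setminus E[2]$ that is not free. On $\Sigma$, both $\gamma$ and $\gamma^2$ act with order $3$ and fix only the images of $0$ and $p$.

\section{Double affine Artin groups}\label{sec: model}

\subsection{}
Assume first that the type is not $A_{2n}^{(2)}$. Let $R\subset\h^*$ be the finite root system, where $\h$ is a Euclidean space. The groups $W$ and $\SL(2,\R)$ act on the two factors of $V=\h\otimes\R^2$, and every root defines a linear map $\alpha:V\to\R^2$. Put $L_\alpha=\Z\oplus r\Z$ if $\alpha$ is long and $L_\alpha=\Z^2$ otherwise. The \emph{walls} are the subspaces
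$$\{v\in V\mid \alpha(v)=l\},\qquad \alpha\in R,\ l\in L_\alpha,$$
and $\Vr$ is the complement of their union. For any complex structure on $\R^2$ they form a locally finite arrangement of complex hyperplanes. Let
$$L^{\ad}=\sum_{\alpha\in R}\alpha^\vee\otimes L_\alpha,\qquad L^e=\{v\in V\mid \alpha(v)\in L_\alpha\text{ for all }\alpha\in R\}.$$
The walls are permuted by $W$, by $\Gamma$, and by the translations in $L^e$. The group $W$ acts trivially on $L^e/L^{\ad}$.

In type $A_{2n}^{(2)}$ we start from the arrangement of type $C_n^{(1)}$ and discard the walls with $\alpha$ long and $l\equiv(1,1)\pmod 2$. We keep the lattice $L^{\ad}$ of type $C_n^{(1)}$ and set $L^e=L^{\ad}$.

\subsection{}
The double affine Weyl group $\Wt$ of $\B$ is a central extension of $\Wb=L\rtimes W$, where $L^{\ad}\subseteq L\subseteq L^e$. It is a subgroup of $\mathcal N\rtimes\Sp(V)$, where $\mathcal N$ is the real Heisenberg group of the symplectic space $V$. The affine group $V\rtimes\Sp(V)$ acts on $\mathcal N\rtimes\Sp(V)$ by conjugation.

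Let $G\leq\Aff(V)$ be generated by $\Wb$ and the stabilizer of $\Wt$ in $\Gamma$. Let $\E$ be the group of all lifts of elements of $G$ to the universal cover of $\Vr$. With $P=\pi_1(\Vr)$, we have an exact sequence
$$1\to P\to\E\to G\to1.$$
Let $\Bb\leq\E$ be the inverse image of $\Wb$. The group $\E$ acts by conjugation on both factors of the fiber product $\Bb\times_{\Wb}\Wt$, and the elements of $\Bb$ induce precisely its inner automorphisms.

The following description is known; see \cite{vdL,Ion,CheBook} and \cite[\S1.3]{IS}. We include the dictionary with the algebraic definitions.

\begin{Prop}\label{prop: model}
We have $\B\cong\Bb\times_{\Wb}\Wt$. The outer automorphism attached in \cite{IS} to $\gamma\in\Gamma_\B$ consists of the automorphisms induced by the elements of $\E$ that lie over $\Wb\gamma$.
\end{Prop}

\begin{proof}
We leave aside type $A_{2n}^{(2)}$ until the end, and write points of $V$ as pairs $(x,y)\in\h\times\h$. By definition \cite[\S3]{IS}, $\B^{\ad}$ is the fundamental group of the orbit space of the set of points
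$$(x-\tau y)+\tau\Lambda_0+u\delta,\qquad \operatorname{Im}\tau>0,\ u\in\C,$$
at which no real affine root takes an integer value. This condition says that $(x,y)\in\Vr$. The projection to $\Vr$ is equivariant and is a trivial bundle with contractible fiber. This gives the isomorphism for $\B^{\ad}$.

Let $A$ be the open fundamental alcove in the variable $y$. The convex set $D=\h\times A$ lies in $\Vr$; fix a sheet $\widetilde D$ over it. Each element of $\Wt$ that preserves $D$ has a unique lift that preserves $\widetilde D$. These lifts include the generators $X_\beta$ and the diagram automorphisms of \cite[\S10]{IS}. The walls cut the $i$th face of $D$, $0\le i\le n$, into strips $j<\alpha_i(x)<j+1$. Let $T_i(j)$ be the lift of $s_i$ that moves $\widetilde D$ to the sheet adjacent to it across the $j$th strip. Then
$$T_i(j)^{-1}=T_i(-j-1),\qquad X_\beta T_i(j)=T_i\big(j+\alpha_i(\beta)\big)X_{s_i(\beta)}.$$
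Van der Lek's generators are the $T_i=T_i(0)$, and the diagram automorphisms permute them. Thus the defining relations of $\B^e$ hold in the fiber product. The resulting morphism is an isomorphism on the normal subgroup $\B^{\ad}$ and on the quotient by it, so it is an isomorphism. The case of an intermediate group follows by restriction.

The shear $(x,y)\mapsto(x-y,y)$ preserves $D$ and all the strips with $i\geq1$. On the face $i=0$ it moves the strip $j=0$ to the strip $j=-1$. Its lift that preserves $\widetilde D$ therefore fixes the $X_\beta$ and $T_1,\dots,T_n$, sends $T_0$ to $T_0^{-1}X_{\alpha_0^\vee}$, and acts on the diagram automorphisms as it does in the Weyl group. This is the generator $\mfa$ of \cite[\S6, \S10]{IS}. The other generator $\mfb$ is obtained by exchanging the roles of $x$ and $y$.

Finally, after a square root of the central element is adjoined, the group of type $A_{2n}^{(2)}$ is the quotient of the group of type $C_n^{(1)}$ by the relation $(T_0^{-1}X_{\alpha_0^\vee})^2=1$, with the induced action \cite[\S5, \S6]{IS}. The element on the left is a meridian of a discarded wall, so imposing this relation amounts to filling in those walls.
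\end{proof}

The action of $\widetilde\Gamma$ fixes $T_1,\dots,T_n$, and
\begin{equation}\label{eq: twist}
\mfc^2\ \text{ acts as }\ \Ad(T_{w_\circ}^2),
\end{equation}
where $w_\circ$ is the longest element of $W$. For $\B^{\ad}$ this is shown in \cite[\S6]{IS}. It holds for every $\B$, because a full rotation of $\R^2$ moves a base point near the origin along the full twist.

\begin{Cor}\label{cor: stabilizer}
The group $\Gamma_\B$ is the stabilizer of $\Wt$ in $\Gamma$. If $\B$ contains all the fractional powers of $X_\delta$ present in $\B^e$, then $\Gamma_\B$ is the stabilizer of $L$. In that case, for $L=L_1\oplus L_2\subset\h\times\h$,
$$\Gamma_\B=\left\{\begin{bmatrix}a&b\\c&d\end{bmatrix}\in\Gamma\ \middle|\ bL_2\subseteq L_1,\ cL_1\subseteq L_2\right\}.$$
\end{Cor}

\begin{proof}
The group $\B$ is the inverse image of $\Wt$ in $\B^e$. Under the additional hypothesis it is the inverse image of $\Wb$.
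\end{proof}

This identifies the maximal stabilizers asked for in \cite[\S10]{IS}.

\section{Automorphisms of finite order}\label{sec: finite}

\subsection{}
An automorphism determines the element of $\E$ that induces it, up to an ambiguity that winding numbers do not see.

\begin{Lm}\label{lm: centralizer}
An element of $\E$ that acts trivially on $\B$ belongs to $[P,P]$.
\end{Lm}

\begin{proof}
Its image in $G$ commutes with $L$, so it is a translation. It also commutes with $W$, so it is trivial. The element therefore lies in $P$, and its class in $H_1(\Vr,\Z)$ is fixed by $L$. This homology group is free abelian on the meridians of the walls, which $L$ permutes with infinite orbits. Hence the class is zero.
\end{proof}

\begin{Cor}\label{cor: kernel}
The kernel of $\Gamma_\B\to\Out(\B)$ is $\Gamma_\B\cap\{\pm I\}$ if $-1\in W$, and it is trivial otherwise.
\end{Cor}

\begin{proof}
By Lemma \ref{lm: centralizer}, $\gamma$ is in the kernel if and only if $1\in\Wb\gamma$. This means that $w\otimes\gamma=1$ for some $w\in W$.
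\end{proof}

Note that $-1\in W$ in type $D_n^{(1)}$ precisely for even $n$, and in all twisted types. The lists of kernels in \cite[\S6]{IS} should be adjusted accordingly.

\subsection{}
Let $\gamma\in\Gamma_\B$ have finite order $m$, and let $g\in\Wb\gamma$ satisfy $g^m=1$. The linear part of $g$ is $w\otimes\gamma$ with $w^m=1$. The set $\Fix(g)$ is a nonempty complex affine subspace, parallel to the $\zeta^{-1}$-eigenspace of $w$ on $\h\otimes\C$. A root that vanishes on this eigenspace also vanishes on its complex conjugate, and $\zeta^{\pm1}$ are the only primitive $m$th roots of unity. Therefore a root $\alpha$ is constant on $\Fix(g)$ if and only if
\begin{equation}\label{eq: constant}
\begin{cases}
w\alpha=\alpha & \text{for } m=2,3,\\
w^2\alpha=\alpha &\text{for } m=4,\\
(w^3-1)(w^2-1)\alpha=0&\text{for } m=6.
\end{cases}
\end{equation}

\begin{Def}
A regular representative of $\gamma$ is an element $g\in\Wb\gamma$ that satisfies $g^m=1$ and fixes a point of $\Vr$. If $m$ is even, the class of $g$ is the $\Wb$-conjugacy class of $g^{m/2}\in\Wb(-I)$.
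\end{Def}

If $-1\in W$, then the identity is a regular representative of $-I$. We call its class trivial.

\begin{Prop}\label{prop: regular}
Let $\tilde g\in\E$ lie over $g\in\Wb\gamma$, where $\gamma$ has order $m$. If $\tilde g^m\in[P,P]$, then $g$ is a regular representative of $\gamma$.
\end{Prop}

\begin{proof}
Clearly $g^m=1$, and we may assume that $m>1$. Let $\Psi$ be the set of roots of the walls that contain $\Fix(g)$. We must show that $\Psi$ is empty. The reflection in such a wall fixes $\Fix(g)$ pointwise and permutes the walls, so $\Psi$ is a root system. It is stable under $w$.

We claim that no $\alpha\in\Psi$ is fixed by $w^j$ for $0<j<m$. Otherwise, let $f=\alpha-l$ be the equation of the corresponding wall. Then $f\circ g^j=\zeta^jf$. Choose a branch of $\log f$ on the universal cover of $\Vr$. We have
$$(\log f)\circ\tilde g^{\,j}=\log f+c,\qquad \exp(c)=\zeta^j,$$
for a constant $c$. The group $P$ changes $\log f$ by constants, so $[P,P]$ fixes it. Since $\tilde g^{\,jm}\in[P,P]$, we obtain $mc=0$ and $\zeta^j=1$, a contradiction.

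For $m=2,3,4$, the claim and \eqref{eq: constant} show that $\Psi$ is empty. Let $m=6$ and suppose that $\alpha\in\Psi$. By \eqref{eq: constant}, the span of $\Psi$ is the orthogonal sum of the kernels of $w^2-1$ and of $w^2+w+1$ on it. By the claim, no root of $\Psi$ is orthogonal to the second summand. A generic vector of that summand therefore defines a positive system in $\Psi$, and $w^3$ preserves it. If $w^3$ preserved an irreducible component of $\Psi$, it would fix its highest root, contrary to the claim. Hence every orbit of $\langle w\rangle$ on the set of components has even length. It follows that $\alpha-w^2\alpha$ is orthogonal to $w^3(\alpha-w^2\alpha)$. These two vectors are equal by \eqref{eq: constant}. Thus $w^2\alpha=\alpha$, which again contradicts the claim.
\end{proof}

\subsection{}
We call a morphism $s$ as in Theorem \ref{criterion} a \emph{regular section}. The following result contains that theorem.

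\begin{Thm}\label{thm: criterion}
For $K\leq\Gamma_\B$ the following are equivalent.
\begin{enumerate}[label={\roman*)}]
\item $K$ lifts.
\item $K$ has a regular section.
\item Either $-I\notin K$ and every element of order $3$ in $K$ has a regular representative; or $-I\in K$ and there is a $\Wb$-conjugacy class in $\Wb(-I)$, stable under $K$, such that every element of finite even order in $K$ has a regular representative of that class.
\end{enumerate}
If $-I\in K$, then a lift that is trivial on $-I$ exists if and only if iii) holds with the trivial class.
\end{Thm}

\begin{proof}
Given a lift, choose for each $\gamma\in K$ an element $\tilde g_\gamma\in\E$ over $\Wb\gamma$ that induces the corresponding automorphism. By Lemma \ref{lm: centralizer}, $\gamma\mapsto\tilde g_\gamma$ defines a morphism $K\to\E/[P,P]$. Its composition $s$ with the projection to $G$ is a regular section, by Proposition \ref{prop: regular}. If the lift is trivial on $-I$, then $s(-I)=1$.

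Condition ii) implies iii). Indeed, the class of $s(-I)$ is stable under $K$, because $s(-I)$ commutes with every $s(\gamma)$.

Assume iii). If $-I\notin K$, send each generator of order $3$ to a lift of a regular representative that fixes a point of the universal cover, and each free generator $\gamma$ to any element of $\E$ over $\Wb\gamma$. By \S\ref{sec: kurosh} this defines a morphism $K\to\E$, and hence a lift.

Suppose that $-I\in K$, and choose $z$ in the given class. The set $U=\Fix(z)\cap\Vr$ is nonempty. It is the complement of a locally finite family of complex hyperplanes in a complex affine space, so it is connected. Let $\widetilde U$ be a component of its inverse image in the universal cover, and let $\tilde z$ be the lift of $z$ that fixes $\widetilde U$ pointwise. Then $\tilde z^2=1$.

For each generator $\gamma_j$ in \eqref{eq: presentation}, the stability of the class provides $g_j\in\Wb\gamma_j$ that commutes with $z$. If $m_j<\infty$, we take for $g_j$ a regular representative with $g_j^{m_j/2}=z$. Since $g_jU=U$, there is a lift $\tilde g_j$ that preserves $\widetilde U$. If $m_j<\infty$, then $g_j$ has a fixed point in $U$, and we choose $\tilde g_j$ to fix a point of $\widetilde U$. Now $\tilde g_j\tilde z\tilde g_j^{-1}$ is a lift of $z$ with a fixed point in $\widetilde U$, and so is $\tilde g_j^{\,m_j/2}$ when $m_j<\infty$. Both are therefore equal to $\tilde z$. The relations \eqref{eq: presentation} hold, and we obtain a morphism $K\to\E$. If $z=1$, then $\tilde z=1$.
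\end{proof}

\section{Adjoint data}\label{sec: adjoint}

Throughout this section $\B=\B^{\ad}$ and $L=L^{\ad}$.

\subsection{}
We begin with type $A_n^{(1)}$ and put $N=n+1$.

\begin{Prop}\label{prop: A}
The conjugacy classes of regular representatives $z$ of $-I$ are indexed by the integers $f\in\{0,1,3,4\}$ with $f\leq N$ and $f\equiv N\pmod 2$. They are stable under $\Gamma$, and $\dim_\R\Fix(z)=N-f$. An element of order $4$ has a regular representative of class $f$ if and only if $N\equiv f\pmod 4$. An element of order $6$ has one if and only if $N-f\equiv 0,2\pmod 6$.
\end{Prop}

\begin{proof}
We have $V/L=\{x\in E^N\mid\sum x_j=0\}$, and the regular points are those with distinct coordinates. In particular, $\Wb$ acts freely on $\Vr$. A regular fixed point of an element of $\Wb\gamma$ gives a $\gamma$-stable subset $X\subset E$ with $N$ elements and sum zero. Conversely, order such a subset and lift it to a point of $V$. This point is fixed by a unique $g\in\Wb\gamma$, and $g^m=1$ by freeness.

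For $\gamma=-I$, the set $F=X\cap E[2]$ has sum zero, so it is one of the sets \eqref{eq: subsets}. Put $f=|F|$. After a permutation of the coordinates, the image of $\Fix(z)$ in $E^N$ consists of the points $(F,y_1,-y_1,y_2,-y_2,\dots)$, with $F$ listed in a fixed order. The linear part of $z$ then depends only on $f$, and $\Fix(z)$ is determined up to translation by $L$. This proves the assertions about $z$. The last two assertions follow from the list of orbits in \S\ref{sec: orbits}, since every orbit in $E\setminus E[2]$ has sum zero.
\end{proof}

\subsection{}\label{sec: classical}
The linear map $(a,b)\mapsto(b/2,a)$ of $\R^2$ normalizes $\Gamma_1(2)$ and carries the walls and lattices of type $D_{n+1}^{(2)}$ to those of type $A_{2n-1}^{(2)}$. By Theorem \ref{thm: criterion}, it is enough to consider the latter type.

In the remaining classical types we write $V=(\R^2)^n$. A point is regular when its coordinates have distinct images in $\Sigma\setminus Z$, where $Z\subseteq E[2]$ is given below. In the twisted types, $e$ denotes the nonzero point of $E[2]$ fixed by $\Gamma$.
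$$\begin{array}{c|ccccc}
\text{Type}&D_n^{(1)}&B_n^{(1)}&A_{2n-1}^{(2)}&A_{2n}^{(2)}&C_n^{(1)}\\ \hline
Z&\emptyset&\{0\}&\{0,e\}&E[2]\setminus\{e\}&E[2]
\end{array}$$
The lattice $L$ consists of the $l\in(\Z^2)^n$ for which the image of $\frac12\sum l_j$ in $E[2]$ lies in the subgroup $\langle Z\rangle$. The group $W$ consists of the signed permutations, with an even number of sign changes in type $D_n^{(1)}$.

A \emph{flip} at $u\in\frac12\Z^2$ is a map that replaces one coordinate $x_j$ by $2u-x_j$. A regular representative $z$ of $-I$ cannot permute the coordinates, because it fixes a regular point. It is therefore a product of flips in distinct coordinates. Their centers have distinct images in $E[2]\setminus Z$, and these form a set $F$. The condition $z\in\Wb(-I)$ says that the sum of $F$ lies in $\langle Z\rangle$ and, in type $D_n^{(1)}$, that $f=|F|$ has the parity of $n$.

\begin{Prop}\label{prop: BCD}
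In types $B_n^{(1)}$, $C_n^{(1)}$, and $D_n^{(1)}$, the conjugacy class of $z$ is determined by $f$ and is stable under $\Gamma$. The following table lists the possible values of $f$, and the conditions under which an element of order $4$ or $6$ has a regular representative of class $f$.
$$\begin{array}{c|c|c|c}
&f&\text{order }4&\text{order }6\\ \hline
B_n^{(1)}&0,3&n-f\text{ even}&n\not\equiv2\pmod3\\
C_n^{(1)}&0&n\text{ even}&n\not\equiv2\pmod3\\
D_n^{(1)}&0,1,3,4;\ n-f\text{ even}&f\neq0\text{ or }4\mid n&f\in\{0,3\}\text{ or }3\nmid n
\end{array}$$
In types $B_n^{(1)}$ and $C_n^{(1)}$ with $n\equiv2\pmod 3$, elements of order $3$ have no regular representative.
\end{Prop}

\begin{proof}
The values of $f$ are read from \eqref{eq: subsets}, and $f$ determines $F$. Two elements with the same $F$ are conjugate under $\Wb'=(\Z^2)^n\rtimes W(B_n)$. The quotient $\Wb'/\Wb$ is $E[2]/\langle Z\rangle$, with an additional factor $\Z/2\Z$ in type $D_n^{(1)}$. It is generated by the flips in any one coordinate. If $f<n$, then all flips in some coordinate commute with $z$. If $f=n$, which happens only for $B_3^{(1)}$ and $D_4^{(1)}$, then the flips that make up $z$ generate the quotient. In both cases the centralizer of $z$ maps onto $\Wb'/\Wb$, so conjugacy under $\Wb'$ implies conjugacy under $\Wb$.

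Let $g$ be a regular representative of class $f$ of an element of order $4$. On the $n-f$ coordinates not flipped by $g^2$ we have $w^2=-1$. There $w$ is a product of $2$-cycles with one sign change each. Hence $n-f$ is even, and $4\mid n$ in type $D_n^{(1)}$ if $f=0$. Conversely, we build a regular point $x$ and an element $w$ from the following blocks.
\begin{itemize}
\item Use $(n-f)/2$ generic pairs $(y,iy)$, with $w(u,v)=(-v,u)$.
\item If $0\in F$, use a single coordinate $0$, with $w=\pm1$.
\item If $f\geq3$, use the triple $(\frac12,\frac i2,\frac{1+i}2)$, with $w(u,v,t)=\pm(v,u,t)$.
\end{itemize}
The vector $iwx-x$ vanishes on the first two kinds of blocks. On the triple it equals $(-1,0,-1)$ or $(0,-i,-i)$. It therefore lies in $L$. If $f\neq0$, the free sign lets us make the number of sign changes even. The affine map that fixes $x$ and has linear part $iw$ is the required representative.

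A regular representative of an element of order $3$ or $6$ gives an $\omega$-stable subset $X\subset\Sigma\setminus Z$ with $n$ elements. For order $6$ this subset contains $F$. By \S\ref{sec: orbits},
$$n\equiv|X\cap\{0,p\}|\pmod 3.$$
Thus $n\not\equiv2$ if $0\in Z$, and $n\not\equiv0$ if $0\in F$. Conversely, under these conditions there is a regular point $x$, whose coordinates include $F$, made of triples $(y,\omega y,\omega^2y)$ and possibly the single coordinates $0$ and $p$. Here one triple has $y=\frac12$ if $f\geq3$. Let $w$ permute each triple cyclically, so that $\omega w$ fixes it. Since $(1-\omega)p=2$, the affine map $h$ that fixes $x$ and has linear part $\omega w$ is a regular representative of $\omega$. Let $z$ be the product of the flips that fix $x$ in the coordinates belonging to $F$. It commutes with $h$. Hence $zh^2$ is a regular representative of $-\omega^2=\zeta$, and its cube is $z$.
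\end{proof}

\begin{Prop}\label{prop: twisted}
The group $\Gamma$ lifts in type $A_{2n}^{(2)}$, and in type $A_{2n-1}^{(2)}$ for even $n$. In type $A_{2n-1}^{(2)}$ with $n$ odd, elements of order $4$ have no regular representative.
\end{Prop}

\begin{proof}
The group $\Gamma$ has no elements of order $3$ or $6$. If $n$ is even, choose $w\in W$ with $w^2=-1$. For $\gamma$ of order $4$, the linear map $w\otimes\gamma$ is a regular representative of trivial class, by \eqref{eq: constant}. In type $A_{2n}^{(2)}$ with $n$ odd, use this map on $n-1$ coordinates and the rotation by $\gamma$ around $e$ on the last one. The square is a flip at $e$, and its class is stable under $\Gamma$. In both cases Theorem \ref{thm: criterion} applies.

In type $A_{2n-1}^{(2)}$, an element of order $4$ acts on $\Sigma$ as an involution with fixed points $0$ and $e$. Its finite stable subsets of $\Sigma\setminus Z$ therefore have even cardinality.
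\end{proof}

\subsection{}
For the exceptional types we use the following facts from \cite[\S5]{Spr}. The Weyl groups of types $E_6$, $E_8$, and $F_4$ contain a regular element of order $12$, and those of types $E_7$ and $G_2$ contain one of order $3$. A regular element of order $d$ has an eigenvector on which no root vanishes, with eigenvalue a primitive $d$th root of unity.

\begin{Prop}\label{prop: exceptional}
The group $\Gamma$ lifts in types $E_6^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, $G_2^{(1)}$, $E_6^{(2)}$, and $D_4^{(3)}$. In type $E_7^{(1)}$, elements of order $6$ have regular representatives of trivial class, and elements of order $4$ have no regular representative.
\end{Prop}

\begin{proof}
Let $c\in W$ be regular of order $12$, and let $\chi:\SL(2,\Z)\to\Z/12\Z$ be the abelianization map, which is injective on finite subgroups. Put $s(\gamma)=c^{\chi(\gamma)}\otimes\gamma$. If $\gamma$ has finite order, then $s(\gamma)$ fixes a regular eigenvector of $c$ or its complex conjugate. Small multiples of that vector lie in $\Vr$, so $s$ is a regular section. This settles the types $E_6^{(1)}$, $E_8^{(1)}$, $F_4^{(1)}$, and $E_6^{(2)}$.

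In the same way, a regular element of order $3$ gives regular representatives of the elements of order $3$ in types $D_4^{(3)}$ and $E_7^{(1)}$. This settles $D_4^{(3)}$, because $-I\notin\Gamma_1(3)$. It also proves the first assertion about $E_7^{(1)}$, because there $\Wb\gamma=\Wb(-\gamma)$.

In type $G_2^{(1)}$ we have $V/L=\{x\in E^3\mid\sum x_j=0\}$, and a point is regular when its coordinates are distinct and nonzero. Let $x\in\Vr$ lie over an ordering of $E[2]\setminus\{0\}$. Each coset $(L\rtimes S_3)\gamma$ contains a unique element that fixes $x$, and these elements form a regular section.

It remains to show that a subgroup of order $4$ does not lift in type $E_7^{(1)}$. All such subgroups of $\SL(2,\Z)$ are conjugate, so it suffices to consider $\sigma=\mfa\mfb\mfa$, which satisfies $\sigma^4=\Ad(T_{w_\circ}^2)$. By \cite[\S5]{IS}, $\B$ is generated by $T_1,\dots,T_7$ and three affine generators, subject to braid relations and the centrality of $X_\delta$. Here $X_\delta$ is the product of the three affine generators and $T_{s_\theta}$, where $\theta$ is the highest root. Let $\deg:\B\to\Z$ send every generator to $1$. It is invariant under $\mfa$ and $\mfb$, which map generators to conjugates of generators. Since $s_\theta$ has length $33$ and $w_\circ$ has length $63$,
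$$\deg X_\delta=36,\qquad\deg T_{w_\circ}^2=126.$$
By Lemma \ref{lm: centralizer}, a central element of $\B$ is a power of $X_\delta$ times an element of $[P,P]$, so its degree is divisible by $4$. If $(\Ad(b)\sigma)^4=1$, then $b\,\sigma(b)\sigma^2(b)\sigma^3(b)T_{w_\circ}^2$ is central and has degree $4\deg b+126$. This is impossible.
\end{proof}

\subsection{}
We can now settle the adjoint case.

\begin{Cor}\label{cor: adjoint}
The first assertion of Theorem \ref{main} holds for $\B^{\ad}$. The types in which elements of order $4$ have no regular representative are exactly those listed in c) and d).
\end{Cor}

\begin{proof}
We apply Theorem \ref{thm: criterion}. In type $A_n^{(1)}$, some class admits elements of order $6$ for every $N$, and some class admits elements of order $4$ unless $N\equiv2\pmod4$. If $4\mid N$, both classes admit order $4$. If $N$ is odd, order $4$ forces $f\equiv N\pmod 4$, and this class admits order $6$ unless $N\equiv5,7\pmod{12}$.

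In types $B_n^{(1)}$ and $C_n^{(1)}$ the condition for order $6$ does not depend on the class, and order $4$ is excluded only for $C_n^{(1)}$ with $n$ odd.

In type $D_n^{(1)}$ the class $f=3$ admits both orders if $n$ is odd, and the class $f=0$ does so if $4\mid n$. If $n\equiv2\pmod4$, then $f=0$ admits order $6$ but not order $4$, whereas $f=4$ admits order $4$, and admits order $6$ exactly when $3\nmid n$.

The other types are covered by Propositions \ref{prop: twisted} and \ref{prop: exceptional}. In those where $\Gamma$ does not lift, the trivial class serves for every subgroup without elements of order $4$.
\end{proof}

\section{Extended double affine Artin groups}\label{sec: extended}

\subsection{}
We now allow any $\B$. A regular section for $L^{\ad}$ is also one for $L$. By Corollary \ref{cor: adjoint}, we only need to examine the cases a), b), and c), and the subgroups with an element of order $4$ in the types listed in d).

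Put $\mho=L^e/L^{\ad}$. For $g\in\Wb\gamma$, let $c(g)\in L/L^{\ad}\subseteq\mho$ be the class of $g(0)$. Since $W$ acts trivially on $\mho$, we have $c(gg')=c(g)+\gamma c(g')$. Conjugation by the translation by $\lambda\in L^e$ changes $c(g)$ by $(1-\gamma)\lambda$ and preserves $\Vr$. This gives the following.

\begin{Lm}\label{lm: reduction}
Let $g$ be a regular representative of $\gamma$ with $c(g)\in(1-\gamma)\mho$. Then $g$ is conjugate by a translation to a regular representative of $\gamma$ for the lattice $L^{\ad}$. \qed
\end{Lm}

For $\gamma$ of order $3$, $4$, or $6$, the element $1-\zeta\in\Z[\zeta]$ has norm $3$, $2$, or $1$, respectively. Hence $1-\gamma$ is invertible on the part of $\mho$ of order prime to that norm.

\subsection{}
In case a), $\mho$ is a $2$-group. By Lemma \ref{lm: reduction} and Proposition \ref{prop: BCD}, elements of order $3$ have no regular representative, so $K$ does not lift.

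In case b), suppose that $K$ lifts. Then there are regular representatives $g_4$ and $g_6$ of elements of orders $4$ and $6$ such that $g_4^2=g_6^3$. In type $A_n^{(1)}$ the group $\mho$ has odd order, and Lemma \ref{lm: reduction} applies to both. The two resulting representatives for $L^{\ad}$ have the same class, because the class is determined by the dimension of the fixed space. This contradicts Proposition \ref{prop: A}. In type $D_n^{(1)}$, Lemma \ref{lm: reduction} applies to $g_6$, and Proposition \ref{prop: BCD} gives $g_6^3=1$. Then $g_4^2=1$, so $-1$ is a square in $W$. This is false for $n\equiv2\pmod4$.

\subsection{}
Assume from now on that the type is listed in c) or d), and that $K$ contains an element $\gamma$ of order $4$. The $2$-primary part $\mho_2$ of $\mho$ is isomorphic to $(\Z/2\Z)^2$, and $\gamma$ acts on it nontrivially. In the untwisted types this holds because $\mho_2\cong E[2]$ as a $\Gamma$-module. In type $A_{2n-1}^{(2)}$, with $e=\frac{1+i}2$, we have
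$$L^e=\Z[i]^n+\Z(e,\dots,e),\qquad L^{\ad}=\Big\{l\in\Z[i]^n\ \Big|\ \sum l_j\in(1+i)\Z[i]\Big\},$$
and $(1-i)(e,\dots,e)=(1,\dots,1)\notin L^{\ad}$ because $n$ is odd. In all cases, $(1-\gamma)\mho_2$ is the subgroup of order two fixed by $\gamma$.

Suppose that $K$ has a regular section $s$. Put $g=s(\gamma)$, and let $c_2$ be the component of $c(g)$ in $\mho_2$. By Lemma \ref{lm: reduction} and Corollary \ref{cor: adjoint}, $c_2$ is not fixed by $\gamma$. Therefore $c_2$ and $\gamma c_2$ generate $\mho_2$, and $4$ divides $[L:L^{\ad}]$. The component of $c(g^2)$ in $\mho_2$ is $(1+\gamma)c_2\neq0$. It depends only on the conjugacy class of $g^2$, because $2\mho_2=0$. It is therefore fixed by $K$. In the untwisted types this shows that $K$ does not map onto $\SL(2,\Z/2\Z)$; in the twisted types that is automatic. Hence $K$ does not lift in case d).

In type $C_n^{(1)}$, a regular fixed point of $g$ gives a subset of $\Sigma$ with $n$ elements that is stable under $u\mapsto iu+c_2$. The square of this map is $u\mapsto-u+\frac{1+i}2$, which is nontrivial on $\Sigma$. The map is thus a M\"obius transformation of order $4$. It has two fixed points, and its other orbits have four elements. Hence $n\not\equiv3\pmod4$, and $K$ does not lift in case c).

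\subsection{}
It remains to construct a lift in the types listed in d), assuming that $4$ divides $[L:L^{\ad}]$ and that $K$ does not map onto $\SL(2,\Z/2\Z)$. Then $L/L^{\ad}$ contains $\mho_2$. The image of $K$ in $\SL(2,\Z/2\Z)$ has order two, so $K$ has no elements of order $3$ or $6$, and it fixes modulo $\Z^2$ some $e\in\frac12\Z^2\setminus\Z^2$.

In the untwisted types we choose $w\in W$ with $w^4=1$, and a coweight $\var\pi$ with $2\var\pi$ in the coroot lattice, such that
\begin{equation}\label{eq: pair}
w\varpi=\varpi,\qquad\text{and $\alpha(\varpi)$ is odd for every root $\alpha$ fixed by $w^2$.}
\end{equation}
Such a choice can be made as follows.
\begin{itemize}
\item In type $A_{4k+1}$, let $w$ be a product of $k$ disjoint $4$-cycles on the first $4k$ coordinates, and let $\varpi=(\frac12,\dots,\frac12,-\frac12-2k)$. The roots fixed by $w^2$ are $\pm(\varepsilon_{4k+1}-\varepsilon_{4k+2})$.
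\item In type $C_{4k+1}$, take the same $w$ and $\varpi=(\frac12,\dots,\frac12)$. The roots fixed by $w^2$ are $\pm(\varepsilon_j+w^2\varepsilon_j)$.
\item In type $E_7$, use the model with seven orthogonal roots $\beta_j$, indexed by the points of the Fano plane. The roots are the $\pm\beta_j$ and the sums $\frac12\sum_{j\notin\lambda}\pm\beta_j$, where $\lambda$ is a line. Fix a line $\lambda$ and put $\varpi=\frac12\sum_{j\in\lambda}\beta_j^\vee$. This is a coweight, because a line meets the complement of a line in an even number of points. The roots supported outside $\lambda$ form a system of type $D_4$. Take $w$ in its Weyl group with $w^2=-1$ on its span. The roots fixed by $w^2$ are the $\pm\beta_j$ with $j\in\lambda$.
\end{itemize}

For $\gamma'\in K$, let $g_{\gamma'}$ be the affine map that fixes $\varpi\otimes e$ and has linear part $w\otimes\gamma'$. Its translation part $\varpi\otimes(1-\gamma')e$ lies in $L$, so $g_{\gamma'}\in\Wb\gamma'$. All these maps commute with the map $z$ that fixes $\varpi\otimes e$ and has linear part $-w^2$. Hence the class of $z$ is stable under $K$. If $\gamma'$ has order $4$, then $g_{\gamma'}^2=z$. By \eqref{eq: constant} and \eqref{eq: pair}, a root $\alpha$ that is constant on $\Fix(g_{\gamma'})$ takes there the value $\alpha(\varpi)e\notin\Z^2$. Thus $g_{\gamma'}$ is regular, and $K$ lifts by Theorem \ref{thm: criterion}.

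In type $A_{2n-1}^{(2)}$ we have $L=L^e$. Fix $u\in\frac12\Z^2$ whose image in $E[2]$ is not in $Z=\{0,e\}$. For $\gamma'\in K$ of order $4$, define $g$ on the first coordinate and on $(n-1)/2$ pairs of coordinates by
$$x_1\mapsto u+\gamma'(x_1-u),\qquad (y,y')\mapsto\big(\gamma'y'+e,\ -\gamma'(y-e)\big).$$
Every coordinate of $g(0)$ is congruent to $e$ modulo $\Z^2$, so $g\in\Wb\gamma'$. Its fixed points are given by $x_1=u$ and $y=\gamma'y'+e$, and a generic one is regular. Its square is the flip of the first coordinate at $u$. The class of this flip is stable under $K$, because translation by $(e,\dots,e)$ exchanges the two points of $E[2]\setminus Z$. Hence $K$ lifts. This completes the proof of the first assertion of Theorem \ref{main}.

\subsection{}
The assertion about kernels follows from Corollary \ref{cor: kernel}. For the last assertion we apply Theorem \ref{thm: criterion} to the trivial class, which lies in $\Wb(-I)$ exactly when $-1\in W$. A representative of trivial class of an element of order $4$ has $w^2=-1$. Conversely, for such a $w$ the map $w\otimes\gamma$ is regular by \eqref{eq: constant}. A regular representative of trivial class of an element $\gamma$ of order $6$ is the same thing as a regular representative of $-\gamma$, which has order $3$. By the first assertion, it exists except in the types listed in a). Theorem \ref{main} is proved. \qed

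\begin{Rem}
For reductive data, Ion and Sahi act on an almost-direct product of $\B$ with the group of the central data, trivially on the second factor \cite[Theorem 3]{IS}. Theorem \ref{main} applies to these products without change. A lift for $\B$ fixes the powers of $X_\delta$, so it extends by the identity on the second factor. Conversely, inner automorphisms of the product restrict to inner automorphisms of $\B$, so a lift for the product restricts to one for $\B$.
\end{Rem}

\section{Finite quotients}\label{sec: quotients}

\subsection{}
Let $F_2$ be the fundamental group of a once-punctured torus, so that $\SL(2,\Z)\leq\Out(F_2)$. Asada's theorem \cite{Asa,BER} implies the following. For every subgroup $N\leq\SL(2,\Z)$ of finite index, there is a characteristic subgroup $F'\leq F_2$ of finite index such that $N$ contains the kernel of $\SL(2,\Z)\to\Out(F_2/F')$.

\begin{proof}[Proof of Theorem \ref{csp}]
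Fix a root $\alpha$ and let $M=\alpha(L)$. This lattice is commensurable with $\Z^2$ and stable under $\Gamma_\B$, so $N$ has finite index in $\SL(M)$. Let $\mathcal P=\pi_1(\Vr/L)$ be the inverse image of $L$ in $\Bb$. The root $\alpha$ induces a morphism
$$\phi:\mathcal P\to F_2=\pi_1\big((\R^2\setminus M)/M\big).$$
It is surjective, because $\Vr/L$ is obtained by removing submanifolds of codimension two from a bundle of connected tori over the punctured torus. Choose $F'\leq F_2$ for $N$ by Asada's theorem. Since $\B$ is finitely generated, it has a characteristic subgroup $\B'$ of finite index whose image in $\Bb$ lies in $\phi^{-1}(F')$ and whose image in $\Wb$ lies in $3L$.

Suppose that $\gamma\in\Gamma_\B$ is trivial in $\Out(\B/\B')$. Then some $\tilde g\in\E$ over $\Wb\gamma$ acts trivially on $\B/\B'$. Its linear part $w\otimes\gamma$ is the identity on $L/3L$. The finite group $W$ acts faithfully on $L/3L$, by Minkowski's lemma, and it commutes with $\gamma$. Hence $w$ is central in $W$, that is, $w=\pm1$. It follows that $\tilde g$ induces through $\phi$ an automorphism of $F_2$ with outer class $w\gamma\in\SL(M)$. This automorphism is trivial on $F_2/F'$, so $w\gamma\in N$. If $w=-1$, then $-I\in\Gamma_\B$, and $-I\in N$ by Corollary \ref{cor: kernel}. In both cases $\gamma\in N$.
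\end{proof}

\section{Hecke algebras}\label{sec: hecke}

\subsection{}
The quadratic relations of the finite generators are $(T_i-k_S)(T_i+k_S^{-1})=0$, where $s_i\in S$. Let $H_0$ be the finite Hecke algebra that they generate over $\Q(k_S)$. The group $\widetilde K$ acts on $\bH$, fixes $H_0$ pointwise, and satisfies \eqref{eq: twist}. We extend the action to $\bH\otimes_\F\F'$ by fixing the cube roots.

Put $d=6$ if $K$ has an element of order $3$, and $d=2$ otherwise. By \S\ref{sec: kurosh}, the inverse image of $\pm K$ in the braid group is generated by the central element $\mfc$ and lifts $\tilde\gamma_j$, subject only to relations of the form $\tilde\gamma_j^{\,m_j/2}=\mfc^{a_j}$. Each $m_j/2$ that occurs here divides $d$. Hence there is a morphism $\ell$ from this group to $\Z$ with $\ell(\mfc)=d$.

\begin{Lm}\label{lm: twist}
Let $\theta$ be a unit of the finite Hecke algebra, possibly after extension of scalars or specialization, that is fixed by $\widetilde K$. Assume that $\theta^{2d}$ is a scalar multiple of $T_{w_\circ}^2$. Then
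$$\tilde\gamma\mapsto\Ad(\theta)^{-\ell(\tilde\gamma)}\circ\tilde\gamma$$
defines an action of $K$ that lifts the outer action.
\end{Lm}

\begin{proof}
The formula defines an action of $\widetilde K$, because $\Ad(\theta)$ commutes with $\widetilde K$. It is trivial on $\mfc^2$, by \eqref{eq: twist}.
\end{proof}

\subsection{}
We use two facts about $H_0$ \cite[Theorems 9.2.2 and 9.3.5]{GP}. First, it is a product of matrix algebras over $\Q(k_S)$, of sizes $\chi(1)$, where $\chi$ runs over the irreducible characters of $W$. Second, on the factor indexed by $\chi$, the element $T_{w_\circ}^2$ is the scalar $\prod_Sk_S^{2|S|\chi(S)/\chi(1)}$. Here $\chi(S)$ is the value of $\chi$ on the class $S$, and $|S|\chi(S)/\chi(1)$ is an integer.

\begin{proof}[Proof of Theorem \ref{hecke}]
Let $e_\chi\in H_0$ be the primitive central idempotents, and put
$$u=\sum_\chi\mu_\chi e_\chi,\qquad\mu_\chi=\prod_Sk_S^{|S|(\chi(S)/\chi(1)-1)}.$$
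Then $u^2$ is a scalar multiple of $T_{w_\circ}^2$. The exponent of $k_S$ in $\mu_\chi^{\chi(1)}$ is $|S|(\chi(S)-\chi(1))$, which is divisible by $2|S|$. Therefore $\mu_\chi^{\chi(1)}$ is the $d$th power of a monomial in the $k_S^{1/3}$. Under the hypotheses of ii), it is the $d$th power of a monomial in the $k_S$. With $a=\gcd(d,\chi(1))$, it follows that $\mu_\chi=\nu^{d/a}$ for a monomial $\nu$ of the same kind. The direct sum of $\chi(1)/a$ companion matrices of $X^a-\nu$ is a $d$th root of the scalar matrix $\mu_\chi$. We obtain $\theta$ with $\theta^d=u$, and Lemma \ref{lm: twist} provides the actions in i) and ii).

To prove faithfulness, we localize at the point where all Hecke parameters equal $1$. By the Poincar\'e--Birkhoff--Witt theorem \cite{CheBook,Sto}, the Hecke algebra is free over this local ring, and it specializes to a twisted group algebra of $\Wb$. The $e_\chi$ are defined over the local ring, and $u$ specializes to $1$. For the trivial character, $e_1$ specializes to the symmetrizer of $W$, and $\Ad(\theta)$ is the identity on $e_1\bH e_1$.

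Suppose that $\gamma$ acts trivially. Then $e_1\tilde\gamma(b)e_1=e_1be_1$ for all $b\in\B$. Specializing, we find that $\gamma\lambda\in W\lambda$ for all $\lambda\in L$. Since $L$ is not contained in a finite union of proper subspaces of $V$, it follows that $\gamma$ acts on $V$ as an element of $W$. Hence $\gamma=\pm I$. The element $-I$ acts by $\Ad(u)^{-1}\circ\mfc$, whose specialization inverts the translations and so is nontrivial. This proves i) and ii).

In the situation of iii), $T_{w_\circ}^2$ is a unit of the finite-dimensional commutative algebra that it generates. This algebra is a product of local Artinian algebras over an algebraically closed field in which $2d$ is invertible. By Hensel's lemma it contains a $2d$th root of $T_{w_\circ}^2$, and Lemma \ref{lm: twist} applies.
\end{proof}

\end{document}
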